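# NECESSARY AND SUFFICIENT CONDITIONS FOR POSTERIOR CONTRACTION UNDER MISSPECIFICATION

Claude

*Autonomous unpublished manuscript*

We determine when the posterior distribution in a possibly misspecified model contracts at a given rate. If the likelihood ratios are uniformly integrable, then all priors with enough mass near the Kullback–Leibler minimizer attain the rate if and only if two quantities are small: a covering number by convex sets and a Gaussian width. Under a Bernstein condition the width drops out, and the entropy condition of Kleijn and van der Vaart turns out to be necessary. For convex and for well-specified models we also characterize exponentially fast contraction for each individual prior. The underlying upper bound needs no moment conditions and applies to regression with heavy-tailed errors.

**1. Introduction.** Theorems on posterior contraction usually ask that the prior charge a neighborhood of the target and that the model have small entropy. The second hypothesis enters as a device for constructing tests, and one may wonder whether it is an artifact of the proof. We show that, in the right form, it is exactly what is needed.

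Let $X_1,X_2,\ldots$ be i.i.d. with law $P_0$. Given a model $\mathscr P$ of densities $p$ and a prior $\Pi$, the posterior is
$$\Pi(A|X^{(n)})=\int_A\prod_{i=1}^np(X_i)\,d\Pi(P)\Big/\int\prod_{i=1}^np(X_i)\,d\Pi(P).$$
Let $P^*\in\mathscr P$ minimize the Kullback–Leibler divergence from $P_0$, and put $\ell_P=\log(p/p^*)$ and $K(P)=-P_0\ell_P$.

The basic result is Theorem 2.1 of Kleijn and van der Vaart [11]. For a semi-metric $d$, let $N_t(\varepsilon,d)$ be the least number of convex sets that cover $\{P\in\mathscr P:\varepsilon<d(P,P^*)<2\varepsilon\}$ and on which
$$\sup_{0<\alpha<1}-\log P_0(p/p^*)^\alpha\ge\varepsilon^2/4.\tag{1.1}$$
Suppose that $P_0(p/p^*)<\infty$ on $\mathscr P$, that $\varepsilon_n\to0$ and $n\varepsilon_n^2\to\infty$, and that
$$\Pi\big(K(P)\le\varepsilon_n^2,\ P_0\ell_P^2\le\varepsilon_n^2\big)\ge e^{-Ln\varepsilon_n^2},\qquad \sup_{\varepsilon>\varepsilon_n}\log N_t(\varepsilon,d)\le n\varepsilon_n^2.\tag{1.2}$$
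Their theorem states that the posterior mass of $\{d(P,P^*)\ge M\varepsilon_n\}$ then tends to zero for large $M$. It extends the well-specified theory of [8, 15].

Further sufficient conditions for consistency are given in [5, 14]. Mildner [13] obtains almost sure rates for general Gibbs posteriors from hypotheses on the expected likelihood ratio and on the random deviations of the loss. For tempered posteriors, entropy conditions can be avoided [2, 10, 16, 19], whereas the ordinary posterior may be inconsistent [9]. Necessary and sufficient conditions for exponential consistency in well-specified models were found by Barron [1], in terms of tests on the whole sample, and by Xing and Ranneby [18]. We know of no converse to an entropy condition for rates, even in the well-specified case.

We first prove a bound that contains the theorem of [11] and requires no integrability. We then characterize the rates that follow from prior mass, under a uniform integrability condition and without convexity or a Bernstein condition. Uniform integrability cannot be weakened to boundedness in mean (Section 5). Our converses concern the loss $K$ and rates with $n\varepsilon_n^2\to\infty$; we do not characterize contraction in an arbitrary semi-metric.

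1.1. *Notation and organization.* The model and $P_0$ are dominated, the densities are jointly measurable, and $p^*>0$ $P_0$-almost surely. The symbols $\Pr$ and $\mathrm E$ refer to sampling from $P_0$, and $\|\cdot\|$ is the $L_2(P_0)$-norm. The definitions of $\ell_P$ and $K$ extend to the convex hull $\operatorname{conv}(\mathscr P)$, where $K$ may be negative. We write
$$\bar\ell_P=\ell_P+K(P),\quad \sigma(P_1,P_2)=\|\bar\ell_{P_1}-\bar\ell_{P_2}\|,\quad U_n(P)=\sum_{i=1}^n\bar\ell_P(X_i),$$
$$L_n(P)=\prod_{i=1}^n\frac p{p^*}(X_i),\qquad Z_n(\pi)=\int L_n\,d\pi,\qquad \psi(t)=\cosh t-1.$$
A *finite prior* is a finitely supported probability measure. The letters $c,C$ denote positive constants that may change from line to line. The inequalities of Sudakov, Dudley and Efron–Stein and the contraction principle can be found in [3].

Section 2 states the main results and Sections 3–5 treat examples. Section 6 constructs coverings from bounds on Bayes factors. Section 7 proves the main theorems, and Section 8 collects elementary inequalities.

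**2. Main results.** In the following bound each piece of the model is compared with a reference function of its own. The references are controlled jointly, so a union bound over them is not required.

THEOREM 2.1. *Let a measurable set $A$ be covered by countably many sets $A_j\subset\mathscr P$, and let $u_j$ be positive measurable functions. For $0\le\alpha\le1$ put, with $0^0=0$,*
$$\rho_j(\alpha)=\sup_{P\in\operatorname{conv}(A_j)}P_0\Big(\frac p{p^*u_j}\Big)^\alpha.$$
*Then for every prior $\Pi$, every $B$ with $\Pi(B)>0$ and every $t>0$,*
$$\begin{aligned}\mathrm E\,\Pi(A|X^{(n)})\le{}&\Pr\Big(\sup_j\prod_{i=1}^nu_j(X_i)>e^{-2t}\Big)+\sum_j\inf_\alpha\Big(\frac{\Pi(A_j)}{\Pi(B)}\Big)^\alpha\rho_j(\alpha)^n\\&+2\sup_{P\in B}\Pr\big(L_n(P)<e^{-t}\big)+2e^{-t}.\end{aligned}\tag{2.1}$$
*If $A_j$ is not measurable, $\Pi(A_j)$ is its outer measure.*

The fractional moment bound behind the second term is due to [14, 17], and [14] also suggests comparing a piece with one of its members. The first term generalizes the suprema of likelihood ratios used in [15].

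The theorem of [11] is the case of constant references. Take $t=2n\varepsilon_n^2$ and $u_j=e^{-2t/n}$, and let $B$ be the neighborhood in (1.2). Use the coverings of (1.2), intersected with $\mathscr P$, for $\varepsilon=(3/2)^kM\varepsilon_n/2$, $k\ge0$. The minimax theorem turns (1.1) into $\inf_\alpha\rho_j(\alpha)^n\le e^{2t-n\varepsilon^2/4}$, so the second term of (2.1) tends to zero for large $M$. The first term vanishes, and the third is at most $2/(n\varepsilon_n^2)$ by Chebyshev's inequality.

2.1. *Characterization of the rate.* We call the model *uniformly integrable* if every $\ell_P$ is in $L_2(P_0)$ and there is a function $\omega(T)\to0$ such that, for all large $T$ and all $P_1,P_2\in\mathscr P$,
$$P_0\Big(\frac{p_1}{p_2}1\{p_1>Tp_2\}\Big)\le\omega(T)\big(\|\ell_{P_1}-\ell_{P_2}\|^2+K(P_1)+K(P_2)\big).\tag{2.2}$$
This holds if the differences $\Delta=\ell_{P_1}-\ell_{P_2}$ satisfy $P_0\Delta^2e^{|\Delta|}\le C\|\Delta\|^2$. Examples are all models with uniformly bounded $\ell_P$, and the normal and Laplace regression models of [11], Section 4.

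Let $\mathscr P_\varepsilon=\{P\in\mathscr P:\varepsilon^2<K(P)\le2\varepsilon^2\}$, and let $(G_P)$ be a centered Gaussian process with covariance $P_0\bar\ell_{P_1}\bar\ell_{P_2}$. For $A\subset\mathscr P_\varepsilon$ and $C\ge1$ we define two quantities.

- $N(A,\varepsilon,C)$ is the least number of convex sets that cover $A$ and on which $K\ge\varepsilon^2/C$.
- $W(A,\varepsilon,C)$ is the supremum of $\mathrm E\max_{P\in S}|G_P|$ over the finite sets $S\subset A$ that are $C\varepsilon$-separated for $\sigma$.

The complexity of $A$ is
$$H(A,\varepsilon,C)=\log N(A,\varepsilon,C)+W(A,\varepsilon,C)^2/\varepsilon^2,$$
or zero if $A$ is empty. It decreases in $C$. We omit $A$ from the notation if $A=\mathscr P_\varepsilon$. The first term guards against mixtures of bad elements that fit better than $P^*$. The second measures the sampling noise, but only at scales coarser than $\varepsilon$.

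From now on $\varepsilon_n\to0$ and $n\varepsilon_n^2\uparrow\infty$. Our prior mass condition, which is weaker than the one in (1.2), is that for some $L$ and all large $n$,
$$\Pi_n(B_n)\ge e^{-Ln\varepsilon_n^2},\qquad B_n=\{P:K(P)\le\varepsilon_n^2,\ \sigma^2(P,P^*)\le n\varepsilon_n^4\}.\tag{2.3}$$

THEOREM 2.2. *For a uniformly integrable model the following are equivalent.*

(i) *For all priors $\Pi_n$ satisfying (2.3) and all $M_n\to\infty$,*
$$\mathrm E\,\Pi_n\big(K(P)>M_n\varepsilon_n^2\,\big|\,X^{(n)}\big)\to0.$$

(ii) *There is a constant $C$ such that $H(\varepsilon,C)\le Cn\varepsilon_n^2$ for all large $n$ and all $\varepsilon\ge C\varepsilon_n$.*

The priors used to prove necessity are finite and satisfy the prior mass condition of (1.2), so the equivalence holds for that condition as well.

The width is redundant under the *Bernstein condition*
$$\|\ell_P\|^2\le bK(P)\qquad\text{for all }P\in\mathscr P.\tag{2.4}$$
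By Lemma 8.1(d), a uniformly integrable model satisfies (2.4) if $P_0(p/p^*)\le1$ throughout. This is the case for well-specified models, and for convex models ([11], Lemma 2.3).

COROLLARY 2.1. *Let the model be uniformly integrable and satisfy (2.4). Let $d^2(P,P^*)$ be bounded above and below by positive multiples of $K(P)$. Then* (i) *holds if and only if, for some $C$ and all large $n$,*
$$\sup_{\varepsilon>C\varepsilon_n}\log N_t(\varepsilon,d/C)\le Cn\varepsilon_n^2.$$

PROOF. For large $C$, a $C\varepsilon$-separated subset of $\mathscr P_\varepsilon$ is a single point, so $W(\varepsilon,C)^2/\varepsilon^2\le2b$. Thus (ii) is a condition on $N$ only. Since $-\log P_0(p/p^*)^\alpha\le\alpha K(P)$, inequality (1.1) implies $K\ge\varepsilon^2/4$. Conversely, let $P\in\operatorname{conv}(\mathscr P_\varepsilon)$ have $K(P)\ge\varepsilon^2/C$. Lemmas 8.1 and 8.2 give $-\log P_0(p/p^*)^\alpha\ge c\varepsilon^2$ for some $\alpha\in(0,1)$. Finally, a shell for $K$ is covered by a bounded number of shells for $d$, and vice versa. □

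For such $d$, inequality (1.1) forces $P_0(p/p^*)^\alpha\le1$ with $\alpha$ bounded away from zero, and hence (2.4). So, among uniformly integrable models, the entropy condition of [11] is sharp when (2.4) holds, and it cannot be met for such $d$ when (2.4) fails. Theorem 2.2 covers both cases.

2.2. *A single prior.* A given prior may do well on a model that violates (ii), by putting little mass on the complex part. For convex and for well-specified models this is the only way to achieve exponentially fast contraction.

THEOREM 2.3. *Let the model be uniformly integrable with $P_0(p/p^*)\le1$ for all $P\in\mathscr P$, and let a fixed prior $\Pi$ satisfy (2.3). The following are equivalent.*

(a) *For some $C$, all large $n$ and all $\varepsilon\ge C\varepsilon_n$,*
$$\mathrm E\,\Pi\big(K(P)>\varepsilon^2\,\big|\,X^{(n)}\big)\le e^{-n\varepsilon^2/C}.$$

(b) *For some $C$, all large $n$ and all $\varepsilon\ge C\varepsilon_n$, there is a measurable $A\subset\mathscr P_\varepsilon$ with*
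$$\Pi(\mathscr P_\varepsilon\setminus A)\le e^{-n\varepsilon^2/C},\qquad N(A,\varepsilon,C)\le e^{Cn\varepsilon^2}.$$

**3. Models of polynomial entropy.** Suppose that the class $\{\ell_P\}$ has $L_2(P_0)$-entropy at most $b\delta^{-a}$ at every scale $\delta$. Suppose also that $\sigma^2(P,P^*)\le bK(P)^\kappa$ for some $\kappa\in[0,1]$. For a uniformly integrable model, the choice $\kappa=0$ is no restriction.

THEOREM 3.1. *If the model is uniformly integrable, then* (i) *holds with*
$$\varepsilon_n=\begin{cases}n^{-1/(4-\kappa(2-a))},&a<2,\\ n^{-1/4}(\log n)^{1/2},&a=2,\\ n^{-1/(2+a)},&a>2.\end{cases}$$
*For $\kappa<1$ and $a\ne2$ there are such models, with bounded $\ell_P$, for which* (i) *holds at no faster rate.*

In particular, for $a>2$ the well-specified rate is attained without convexity and without a Bernstein condition.

PROOF. Partition $\mathscr P_\varepsilon$ into $\exp(C\varepsilon^{-a})$ sets of $L_2$-diameter at most $\delta\varepsilon$. In Lemma 8.1(a) choose $T$ large and then $\delta$ small, so that $P_0\psi(\ell_{P_i}-\ell_{P_1})\le\varepsilon^2/4$ within each set. A mixture $P=\sum\lambda_iP_i$ of elements of one set satisfies
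$$K(P)\ge K(P_1)+1-P_0\frac p{p_1}\ge\sum_i\lambda_i\big(K(P_i)-2P_0\psi(\ell_{P_i}-\ell_{P_1})\big)\ge\frac{\varepsilon^2}2.$$
Hence $\log N(\varepsilon,2)\le C\varepsilon^{-a}$. By Dudley's bound,
$$W(\varepsilon,2)\le C\Big(\varepsilon^\kappa+\varepsilon^{1-a/2}+\int_\varepsilon^{C\varepsilon^\kappa}\delta^{-a/2}\,d\delta\Big).$$
In the three cases $H(\varepsilon,2)$ is therefore of order at most $\varepsilon^{\kappa(2-a)-2}$, $\varepsilon^{-2}\log^2(1/\varepsilon)$ and $\varepsilon^{-a}$, as $\varepsilon\to0$. This gives (ii).

For the lower bound, let $P_0$ be uniform on $[0,1]$, and let $\mathscr G$ consist of the mean-zero functions in the unit ball of the Hölder space of order $1/a$. Let $\ell$ range over $0$ and the functions $g-t$ with $g\in\mathscr G$, $0<t\le1$ and $\|g\|^2\le t^\kappa$. Give the corresponding distribution the density $e^{\ell-1}$ on $[0,1]$, and put its remaining mass on an extra point. Then $K=t$, and the assumptions hold.

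For small $\delta$, the usual construction with disjoint bumps gives $\exp(c\delta^{-a})$ elements of $\mathscr G$ that have norm at most $\delta$ and are $c\delta$-separated. Fix $C$ and take $t=2\varepsilon^2$. Let $\delta$ be a small multiple of $\varepsilon^\kappa$ if $a<2$, and $\delta=C\varepsilon/c$ if $a>2$. As $\kappa<1$, for small $\varepsilon$ this yields a $C\varepsilon$-separated subset of $\mathscr P_\varepsilon$. Sudakov's inequality bounds $W(\varepsilon,C)$ below by a multiple of $\delta^{1-a/2}$. So $H(\varepsilon,C)$ has the order found above for every $C$, and Theorem 2.2 excludes a faster rate. □

**4. Regression.** Let $Y=f_0(X)+e$ with $\mathrm E(e|X)=0$, and fit the model $Y|X\sim N(f(X),1)$, $f\in\mathscr F$. Theorem 4.1 of [11] requires all exponential moments of $e$, and for Student errors even $P_0(p/p^*)$ is infinite. If entropy is measured in the uniform norm rather than in $L_2$, a few moments suffice. The truncated chaining below is in the spirit of the analysis of least squares in [12].

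THEOREM 4.1. *Let $\mathscr F\ni f_0$ be uniformly bounded, with entropy at most $b\delta^{-a}$ for the uniform norm. Assume $\mathrm E(|e|^\gamma|X)\le b$ for some $\gamma\ge2$ with $\gamma>1+2/a$. Put $\varepsilon_n=n^{-1/(2+a)}$. If $\Pi_n(\|f-f_0\|\le\varepsilon_n)\ge e^{-Ln\varepsilon_n^2}$, then for every $M_n\to\infty$,*
$$\mathrm E\,\Pi_n\big(\|f-f_0\|>M_n\varepsilon_n\,\big|\,(X_i,Y_i)_{i\le n}\big)\to0.$$

PROOF. With $g=f-f_0$ we have $\ell=eg-g^2/2$. Apply Theorem 2.1 with $t=M_nn\varepsilon_n^2$ and $B=\{\|g\|\le\varepsilon_n\}$. The third term tends to zero by Chebyshev's inequality.

For $\varepsilon=2^kM_n\varepsilon_n$, $k\ge0$, cover the shell $\{\varepsilon<\|g\|\le2\varepsilon\}$ by $e^{Cn\varepsilon_n^2}$ uniform balls of radius $\varepsilon_n$, with centers $g_j$ in the shell. Put
$$\varphi_g=eg-g^2/4,\qquad R=\varepsilon_n|e|1\{\varepsilon_n|e|>1\},\qquad u_j=\exp(\varphi_{g_j}+R+\varepsilon^2/8).$$
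If $g=g_j+h$ with $|h|\le\varepsilon_n$, then $\ell\le\varphi_{g_j}+eh+\varepsilon_n^2$ and $\exp(eh-R)\le1+eh+(eh)^2$. Thus $\rho_j(1)\le\exp(C\varepsilon_n^2-\varepsilon^2/8)$, and the second term of (2.1) tends to zero.

Let $\mathbb P_n$ be the empirical measure. We have $P_0\varphi_{g_j}\le-\varepsilon^2/4$ and $P_0R\le C\varepsilon_n^2$, and we claim that
$$\mathrm E\max_j|(\mathbb P_n-P_0)\varphi_{g_j}|\le C\varepsilon\varepsilon_n.\tag{4.1}$$
Given this, Markov's inequality bounds the contribution of the $k$th shell to the first term by $C2^{-k}/M_n$, which finishes the proof.

To prove (4.1), chain through uniform nets in the shell at scales $\delta_m=2^m\varepsilon_n$, up to a constant scale, and link the coarsest net to $0$. At level $m$ there are at most $e^{h_m}$ links, where $h_m=C\delta_m^{-a}$. Each link has norm at most $C\varepsilon$ and is bounded by $C\delta_m(1+|e|)$. Truncate $1+|e|$ at $(n/h_m)^{1/\gamma}$ and use Bernstein's inequality for the truncated part. The expected maximum at level $m$ is then at most
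$$C\varepsilon(h_m/n)^{1/2}+C\delta_m(h_m/n)^{1-1/\gamma}.$$
The first terms add up to $O(\varepsilon\varepsilon_n)$. The second terms form a geometric progression of length $O(\log n)$. It starts at $O(\varepsilon_n^{3-2/\gamma})=O(\varepsilon_n^2)$ and ends at $O(n^{1/\gamma-1})=O(n^{-c}\varepsilon_n^2)$, so its sum is $O(\varepsilon_n^2)$. □

**5. Failure without uniform integrability.** One would like Theorem 2.2 to hold for all models. It fails as soon as the requirement $\omega(T)\to0$ is dropped.

THEOREM 5.1. *There is a well-specified model that satisfies (2.2) with constant $\omega$, for which* (i) *holds and* (ii) *fails for every $\varepsilon_n$.*

PROOF. Let $E_{k,j}$, for $k\ge32$ and $1\le j\le k^2$, be independent events with $P_0(E_{k,j})=1/k$. The model consists of $P_0$ and the measures with $p_{k,j}/p_0=(1+k1_{E_{k,j}})/2$. Then $K(P_{k,j})=\log2-k^{-1}\log(1+k)$ lies in $(1/2,1)$, and $P_0(p_1/p_2)\le2$ for all pairs. Hence (2.2) holds with $\omega=4$.

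Suppose that $N$ convex sets cover all $P_{k,j}$. For each $k$, one of them contains at least $k^2/N$ measures of level $k$. Their average $P$ has $p/p_0\ge1/2$, so
$$K(P)\le2P_0(p/p_0-1)^2\le N/(2k).$$
Letting $k\to\infty$ shows that $N(2^{-1/2},C)=\infty$ for all $C$. Thus (ii) fails.

Now apply Theorem 2.1 to the singletons $\{P_{k,j}\}$, with $u_{k,j}=\frac45(1+1_{E_{k,j}})$, $B=\{P_0\}$ and $t=n/100$. We have $\rho_{k,j}(1)\le15/16$, and $B_n=B$ for large $n$, so the second term tends to zero. The third term vanishes. The product of the $u_{k,j}(X_i)$ is at most $0.96^n\le e^{-2t}$ unless more than $n/4$ observations fall in $E_{k,j}$. The first term is therefore at most $\sum_{k\ge32}k^2(16/k)^{n/4}$, which tends to zero. This proves (i). □

**6. Existence of coverings.** This section shows that small Bayes factors force $H$ to be small. We treat the width and the convex sets in turn.

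6.1. *Comparison with a Gaussian process.* The next lemma uses Lindeberg's replacement method, a familiar tool for free energies [4, 20]. We give up a constant factor in the exponent and in return have no error term.

LEMMA 6.1. *Let $\xi$ and $\zeta$ be centered random vectors indexed by a finite set $S$, with $\mathrm E(\xi_a-\xi_b)^2=\mathrm E(\zeta_a-\zeta_b)^2=\sigma_{ab}^2$. Suppose that $\mathrm E\psi(\xi_a-\xi_b)$ and $\mathrm E\psi(\zeta_a-\zeta_b)$ are at most $\beta\sigma_{ab}^2$, where $\beta\ge1$. Then, for independent copies and $s=1/(40\beta)$,*
$$\mathrm E\log\sum_a\exp\Big(s\sum_{i=1}^n\xi^i_a\Big)\le\mathrm E\log\sum_a\exp\Big(\sum_{i=1}^n\zeta_a^i\Big).$$

PROOF. Replace the summands one at a time, conditioning on the others. It then suffices to show that
$$\mathrm E\log\sum\nu_ae^{s\xi_a}\le\mathrm E\log\sum\nu_ae^{\zeta_a}$$
for every probability vector $\nu$. Put $V=\sum\nu_a\nu_b\sigma_{ab}^2$. By centering, Jensen's inequality and symmetry in $(a,b)$, the left side is at most
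$$\log\sum\nu_a\nu_b\,\mathrm Ee^{s(\xi_a-\xi_b)}\le\sum\nu_a\nu_b\,\mathrm E\psi\big(s(\xi_a-\xi_b)\big)\le s^2\beta V.$$

Let $Y_a=\zeta_a-\sum\nu_b\zeta_b$. Then $\sum\nu_a\mathrm EY_a^2=V/2$ and $\sum\nu_a\mathrm EY_a^4\le24\beta V$. The right side equals $\mathrm E\log\sum\nu_a(e^{Y_a}-Y_a)$. Use concavity of the logarithm, the inequality $\log(e^y-y)\ge\min(y^2,1)/4$, and (8.1) with $\lambda=1/(96\beta)$. They bound the right side below by
$$\tfrac14(\lambda/2-24\beta\lambda^2)V=V/(1536\beta)\ge s^2\beta V.\qquad\square$$

Let the model be uniformly integrable, and let $S\subset\mathscr P_\varepsilon$ be finite and $\varepsilon$-separated. By Lemma 8.1(b) and (c), both $(\bar\ell_P(X_1))$ and $(G_P)$ satisfy the hypothesis of Lemma 6.1, with $\beta$ depending on the model only. Using the lemma in both directions gives
$$\sqrt n\,\mathrm E\max_SG_P\le C\,\mathrm E\log\sum_Se^{U_n(P)},\tag{6.1}$$
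$$\mathrm E\max_SU_n(P)\le C\big(\sqrt n\,\mathrm E\max_SG_P+\log|S|\big).\tag{6.2}$$

6.2. *Covering by convex sets.* The second step of the next proof is reminiscent of the localization arguments in [6]. Fractional covers obtained from the minimax theorem appear in [7].

LEMMA 6.2. *Let $b,\eta,r>0$ and $\omega(T)\to0$. Let $\mathscr V$ be a class of positive functions such that $P_0\log^2v\le br$, $|P_0\log v|\le br$ and, for all large $T$,*
$$P_0\big(v1\{v>T\}\big)+P_0\big(v^{-1}1\{v^{-1}>T\}\big)\le b\,\omega(T)r.$$
*Suppose that $\mathrm E\log\int\prod_{i=1}^nv(X_i)\,d\pi(v)\le n\theta$ for every finite prior $\pi$ on $\mathscr V$. Then $\mathscr V$ is a union of at most $e^{C(1+nr)}$ sets on whose convex hulls $P_0\log v\le\theta+5\eta r$. The constant $C$ depends only on $b,\eta,\omega$.*

PROOF. A coloring of $\mathscr V$ has the required property if its restriction to every finite subset has it. By Tychonoff's theorem we may therefore assume that $\mathscr V$ is finite.

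*Step 1: truncation.* Let $\tilde v$ be $v$ clipped to $[1/T_1,T_2]$, and let $\nu$ be a probability measure on $\mathscr V$. We use $\log x\le x-1$, the bound $1/\int v\,d\nu\le\int v^{-1}d\nu$, and
$$1\{v^{-1}>T_1\}/w\le v^{-1}1\{v^{-1}>T_1\}+w^{-1}1\{w^{-1}>T_1\}.$$
These give
$$-T_1b\,\omega(T_2)r\le P_0\log\int\tilde v\,d\nu-P_0\log\int v\,d\nu\le2b\,\omega(T_1)r.$$
Choose $T_1$ and then $T_2$ so that the difference is at most $\eta r$ in absolute value, for all $\nu$. Replacing one factor of the product at a time shows that the clipped class satisfies the hypothesis on finite priors with $\theta'=\theta+\eta r$. It now suffices to obtain the bound $\theta'+3\eta r$ for the clipped class, which we again call $\mathscr V$.

Its elements are bounded away from $0$ and $\infty$, and satisfy $\|v-1\|^2\le Cr$ and $|P_0(v-1)|\le Cr$. These properties pass to the convex hull. Hence every $u\in\operatorname{conv}(\mathscr V)$ satisfies
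$$|P_0\log u|+|P_0(1/u-1)|+\|1/u-1\|^2\le Cr.$$
It follows that $h(v,u):=(P_0(v/u)-1)/r$ is an inner product $\langle x_v,y_u\rangle$ of vectors of norm at most $C$ in $L_2(P_0)\oplus\mathbb R^2$, namely
$$x_v=\Big(\frac{v-1}{\sqrt r},\frac{P_0(v-1)}r,1\Big),\qquad y_u=\Big(\frac{1/u-1}{\sqrt r},1,\frac{P_0(1/u-1)}r\Big).$$
In particular $|h|\le C$. We may assume $\theta'\le Cr$, as otherwise one set suffices. Call $u\in\operatorname{conv}(\mathscr V)$ *good* if $P_0\log u\le\theta'+\eta r$.

*Step 2: one large set.* We claim that for every prior $\pi$ on $\mathscr V$ there is a good $u$ with
$$\pi\big(v:h(v,u)\le\eta\big)\ge\gamma:=e^{-C(1+nr)}.$$
Let $\pi_i$ be the posterior after $i$ observations, with $v$ as the likelihood, and put $u_i=\int v\,d\pi_i$. The integrated likelihood equals $\prod_{i=0}^{n-1}u_i(X_{i+1})$. Hence $\mathrm EP_0\log u_i\le\theta'$ for some $i<n$. Since $P_0\log u_i\ge-Cr$, Markov's inequality shows that $u_i$ is good with probability at least $c$.

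The variable $J=\log\int(d\pi_i/d\pi)^2d\pi$ is nonnegative. Applying Jensen's inequality to the numerator and to the denominator gives
$$\mathrm EJ\le i\log\max_vP_0v^2-2i\min_vP_0\log v\le Cnr.$$
So there is a realization in which $u_i$ is good and $J\le Cnr$. For this realization $\int h(v,u_i)\,d\pi_i(v)=0$. As $h\ge-C$, the set $F=\{v:h(v,u_i)\le\eta\}$ has $\pi_i(F)\ge c$. By the Cauchy–Schwarz inequality $\pi_i(F)^2\le e^J\pi(F)$, which proves the claim.

*Step 3: a cover.* By the minimax theorem for finite games, there is a finite prior $\lambda$ on the good functions with $\lambda(u:h(v,u)\le\eta)\ge\gamma$ for every $v$. Let $\chi$ equal $1$ on $(-\infty,\eta]$ and $0$ on $[2\eta,\infty)$, and be linear in between. Draw $w_1,\ldots,w_m$ independently from $\lambda$. By symmetrization with random signs $\tau_j$ and the contraction principle,
$$\mathrm E\max_v\Big(\int\chi(h(v,u))\,d\lambda(u)-\frac1m\sum_j\chi(h(v,w_j))\Big)\le\frac2{\eta m}\mathrm E\max_v\Big\langle x_v,\sum_j\tau_jy_{w_j}\Big\rangle\le\frac C{\sqrt m}.$$
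For $m$ a large multiple of $\gamma^{-2}$ this is less than $\gamma$. For some realization, the $m$ sets $\{v:h(v,w_j)<2\eta\}$ therefore cover $\mathscr V$. On the convex hull of the $j$th set,
$$P_0\log v\le P_0\log w_j+P_0(v/w_j)-1\le\theta'+3\eta r.\qquad\square$$

6.3. *Application to shells.* We now combine the two lemmas.

THEOREM 6.1. *Let the model be uniformly integrable. For every $M\ge1$ there is a $C$ with the following property. If $A\subset\mathscr P_\varepsilon$, $n\varepsilon^2\ge C$ and*
$$\Pr\big(Z_n(\pi)>e^{-n\varepsilon^2/M}\big)\le1/5\quad\text{for all finite priors $\pi$ on }A,\tag{6.3}$$
*then $H(A,\varepsilon,C)\le Cn\varepsilon^2$.*

PROOF. Put $r=\varepsilon^2$ and $\eta=1/(14M)$. Throughout, $nr$ is sufficiently large.

*Single points.* For $P\in A$ and $s=\sqrt n\,\sigma(P,P^*)$ we claim that
$$s\le3nr,\qquad\Pr\big(U_n(P)\ge-\eta nr\big)\ge2/5.\tag{6.4}$$
If $s\le\eta nr/2$, this follows from Chebyshev's inequality. Otherwise, Lemma 8.1(c) gives $P_0|\bar\ell_P|^3\le C(s^2/n+r)$. By the Berry–Esseen theorem, the distribution function of $U_n(P)/s$ is then within $C/s+Cnr/s^3\le1/20$ of the standard normal one, $\Phi$. This gives the second claim. Applied to a point mass, (6.3) yields $\Pr(U_n(P)>2nr)\le1/5$. Hence $\Phi(-2nr/s)\le1/4$, which gives the first claim.

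*Fluctuations.* Let $\pi$ be a finite prior on $A$, let $P_1\in A\cup\{P^*\}$, and put $Y=\log(Z_n(\pi)/L_n(P_1))$. Omitting $X_i$ changes $Y$ by $\log\int(p/p_1)(X_i)\,d\nu(P)$, where $\nu$ is independent of $X_i$. The Efron–Stein inequality, the convexity of $\psi\circ\log$ and Lemma 8.1(c) give
$$\operatorname{var}Y\le2n\max_PP_0\psi(\ell_P-\ell_{P_1})\le Cn\big(\max_P\sigma^2(P,P_1)+r\big),\tag{6.5}$$
with maxima over the support of $\pi$. For $P_1=P^*$ the right side is at most $C(nr)^2$, by (6.4). Together with (6.3) and Chebyshev's inequality, this shows that $\mathrm E\log Z_n(\pi)\le Cnr$.

*The width.* Let $S\subset A$ be finite and $\Lambda\varepsilon$-separated, with $\Lambda\ge1$, and let $\pi$ be uniform on $S$. Since $\sum_Se^{U_n(P)}\le|S|e^{2nr}Z_n(\pi)$, Sudakov's inequality and (6.1) give
$$c\Lambda\sqrt{nr\log|S|}\le\sqrt n\,\mathrm E\max_SG_P\le C(\log|S|+nr).$$
The constants do not depend on $\Lambda$. Fix $\Lambda$ so large that these inequalities exclude $|S|=\lceil e^{nr}\rceil$. Then all $\Lambda\varepsilon$-separated subsets of $A$ have at most $e^{nr}$ elements. For any $P_1\in S$ we have $\mathrm E\max_S|G_P|\le2\mathrm E\max_SG_P+\sigma(P_1,P^*)$. With (6.4) this yields $W(A,\varepsilon,\Lambda)^2/r\le Cnr$.

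*The convex sets.* By the preceding step, $A$ is covered by at most $e^{nr}$ sets $A'=\{P\in A:\sigma(P,P_1)<\Lambda\varepsilon\}$ with $P_1\in A$. For $\pi$ on $A'$, (6.5) gives $\operatorname{var}Y\le Cnr$. Thus $Y\ge\mathrm EY-\eta nr$ with probability at least $9/10$. By (6.4), with probability at least $3/10$,
$$\log Z_n(\pi)=Y+U_n(P_1)-nK(P_1)\ge\mathrm EY-nK(P_1)-2\eta nr.$$
Comparison with (6.3) shows that $\mathrm EY\le n\theta$, where $\theta=K(P_1)-r/M+2\eta r$.

By (2.2) and Lemma 8.1(c), Lemma 6.2 applies to $\{p/p_1:P\in A'\}$. It covers $A'$ by $e^{Cnr}$ convex sets on which $K\ge r/M-7\eta r=r/(2M)$. Hence $\log N(A,\varepsilon,2M)\le Cnr$. □

Shells of fixed radius require a separate, qualitative argument.

LEMMA 6.3. *Let the model be uniformly integrable and $A\subset\mathscr P$. Suppose that for all large $n$, $\Pr(Z_n(\pi)>1/2)\le1/5$ for every finite prior on $A$. Then $A$ is covered by finitely many convex sets on which $K$ is bounded below by a positive constant.*

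PROOF. By (2.2) and Lemma 8.1(b), the functions $p/p^*$, $P\in A$, form a uniformly integrable subset of $L_1(P_0)$. Its weak closure is compact by the Dunford–Pettis theorem. Each $w$ in the closure is the weak limit of a sequence, by the Eberlein–Šmulian theorem.

The $n$-fold products of this sequence are uniformly integrable and converge on rectangles, so they converge weakly in $L_1(P_0^n)$. By Mazur's theorem, $\prod_{i\le n}w(X_i)$ is therefore an $L_1$-limit of variables $Z_n(\pi)$. The case $n=1$ and Fatou's lemma give $P_0\psi(\log w)<\infty$. For large $n$ we obtain $\Pr(\prod w(X_i)\ge1)\le1/5$. By the central limit theorem this forces $P_0\log w<0$.

Choose $\delta>0$ with $P_0\log(w+\delta)<0$. The set $\{q\ge0:P_0(q/(w+\delta))<1\}$ is a convex, relatively weakly open neighborhood of $w$. On this set $P_0\log q\le P_0\log(w+\delta)<0$. Now take a finite subcover. □

**7. Proofs of the main theorems.**

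PROOF OF THEOREM 2.1. Let $\tilde A_j$ be a measurable hull of $A_j$, and put
$$Z_{j,i}=\int_{\tilde A_j}\prod_{m\le i}\frac p{p^*u_j}(X_m)\,d\Pi(P).$$
If $Z_{j,i}=0$, then $Z_{j,i+1}=0$. Otherwise the ratio $Z_{j,i+1}/Z_{j,i}$ equals $(\bar p/(p^*u_j))(X_{i+1})$, where $\bar p=\int p\,d\nu$ and $\nu\ll\Pi$ is a probability measure on $\tilde A_j$ determined by $X_1,\ldots,X_i$.

Since $A_j$ has outer $\nu$-measure one, $\nu$ may be viewed as a measure on $A_j$. By the law of large numbers, $\bar p$ is then a $P_0$-almost sure limit of elements of $\operatorname{conv}(A_j)$. Fatou's lemma gives $P_0(\bar p/(p^*u_j))^\alpha\le\rho_j(\alpha)$, and so $\mathrm EZ_{j,n}^\alpha\le\Pi(A_j)^\alpha\rho_j(\alpha)^n$.

Because $\min(x,1)\le x^\alpha$, the probability that $\sum_jZ_{j,n}>\Pi(B)$ is at most the second term of (2.1). Outside this event and the event in the first term,
$$\int_AL_n\,d\Pi\le e^{-2t}\Pi(B).$$
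By Markov's inequality, the probability that $\{P\in B:L_n(P)<e^{-t}\}$ has prior mass above $\Pi(B)/2$ is at most the third term. Outside this event $Z_n(\Pi)\ge e^{-t}\Pi(B)/2$. When none of the three events occurs, the posterior mass of $A$ is at most $2e^{-t}$. □

PROOF OF THEOREM 2.2. Assume (ii), with constant $C_0$, and put $h=C_0n\varepsilon_n^2$. We apply Theorem 2.1 with $B=B_n$ and $t=M_n^{1/2}n\varepsilon_n^2$. By Chebyshev's inequality the third term is $O(1/M_n)$.

The set $\{K>M_n\varepsilon_n^2\}$ is the union of the shells with $r=\varepsilon^2=2^kM_n\varepsilon_n^2$, $k\ge0$. By Sudakov's inequality, a maximal $C_0\varepsilon$-separated subset $S$ of such a shell has $\log|S|\le Ch$. Within the shell, intersect the $\sigma$-balls of radius $C_0\varepsilon$ around the points of $S$ with the convex sets counted by $N(\varepsilon,C_0)$. This gives at most $e^{Ch}$ pieces. To a piece in the ball around $P_1$ assign the reference
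$$u=\exp\big(\bar\ell_{P_1}-r/(2C_0)\big).$$

For $P$ in the convex hull of the piece, $Y=\ell_P-\log u$ has $P_0Y\le-r/(2C_0)$. Moreover $P_0\psi(Y)\le Cr$, by Lemma 8.1(c) and the convexity of $\psi\circ\log$. Lemma 8.2 gives $\rho(\alpha)\le e^{-cr}$ for some $\alpha$. The second term of (2.1) is thus at most $\sum_k\exp(Ch-c2^kM_nn\varepsilon_n^2)$, which tends to zero.

For large $n$, the shell contributes to the first term only if $\max_SU_n(P)>nr/(4C_0)$. By (6.2) and the bound $W(\varepsilon,C_0)\le\sqrt{rh}$, for any $P_1\in S$,
$$\mathrm E\big(\max_SU_n(P)\big)_+\le\mathrm E\max_SU_n(P)+\mathrm E|U_n(P_1)|\le C\big(\sqrt{nrh}+h\big).$$
By Markov's inequality the contribution is at most $C(2^kM_n)^{-1/2}$. Summing over $k$ proves (i).

Now assume (i), and write $r_n=\varepsilon_n^2$. We claim that there are $M\ge1$ and $n_0$ such that, for $n\ge n_0$,
$$\Pr\big(Z_n(\pi)>e^{-nr_n}\big)\le1/5\quad\text{for all finite priors $\pi$ on }\{K>Mr_n\}.\tag{7.1}$$
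If not, there are $n_k\uparrow\infty$ and finite priors $\pi_k$ on $\{K>kr_{n_k}\}$ that violate the inequality. For $n=n_k$ let
$$\Pi_n=e^{-nr_n}\delta_{P^*}+(1-e^{-nr_n})\pi_k,$$
and for all other $n$ let $\Pi_n=\delta_{P^*}$. These priors satisfy (2.3). For large $k$, the posterior at time $n_k$ gives $\{K>kr_{n_k}\}$ mass at least $1/3$ with probability above $1/5$. This contradicts (i).

Enlarge $n_0$ if necessary. By (7.1) and Theorem 6.1, applied with $2M$, there is a $C$ such that
$$H(\varepsilon,C)\le Cm\varepsilon^2\le2CMmr_m\qquad\text{if }m\ge n_0\text{ and }Mr_m\le\varepsilon^2\le2Mr_m.$$
Let $n\ge n_0$ and $Mr_n\le\varepsilon^2\le2Mr_{n_0}$. Take the least $m\ge n_0$ with $Mr_m\le\varepsilon^2$. Then $m\le n$. Since $mr_m$ is nondecreasing, we have $r_{m-1}\le2r_m$, and hence $\varepsilon^2\le2Mr_m$. Therefore $H(\varepsilon,C)\le2CMnr_n$.

It remains to consider $\varepsilon^2>2Mr_{n_0}$. By (7.1), Lemma 6.3 applies to $\{K>2Mr_{n_0}\}$. As $K$ is bounded, $N(\varepsilon,C)$ is bounded in this range once $C$ is large. As $\sigma$ is bounded, the $C\varepsilon$-separated sets are single points for large $C$, so $W(\varepsilon,C)$ is bounded too. Since $nr_n\to\infty$, (ii) follows. □

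PROOF OF THEOREM 2.3. Assume (a), with constant $C_0$, and put $s=n\varepsilon^2/C_0$. We use Barron's argument [1] to pass from the prior to a sieve. Since $\mathrm EZ_n(\Pi)\le1$, Markov's inequality shows that the event
$$\Omega=\Big\{\int_{\mathscr P_\varepsilon}L_n\,d\Pi\le e^{-s/2}\Big\}$$
has probability at least $1-2e^{-s/4}$. Define
$$A=\{P\in\mathscr P_\varepsilon:\mathrm E\,L_n(P)1_\Omega\le e^{-s/4}\}.$$
By Fubini's theorem and Markov's inequality, $\Pi(\mathscr P_\varepsilon\setminus A)\le e^{-s/4}$. For every finite prior $\pi$ on $A$ and large $n$,
$$\Pr\big(Z_n(\pi)>e^{-s/8}\big)\le2e^{-s/4}+e^{-s/8}\le1/5.$$
Theorem 6.1 now gives (b).

Assume (b), with constant $C_0$. Let $\varepsilon\ge C_1\varepsilon_n$, with $C_1$ to be chosen, and put $r=\varepsilon^2$. For a small $\delta>0$, use (b) at the sample size $m=\lceil\delta n\rceil$. This is allowed for large $C_1$, because $\varepsilon_m^2\le\varepsilon_n^2/\delta$. It splits $\mathscr P_\varepsilon$ into at most $e^{2C_0\delta nr}$ pieces and a remainder of prior mass at most $e^{-\delta nr/C_0}$.

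By (2.4) and Lemmas 8.1 and 8.2, there is an $\alpha$ such that $P_0(p/p^*)^\alpha\le e^{-cr}$ on the convex hull of each piece. The constant $c$ does not depend on $\delta$, so we can fix $\delta\le c/(4C_0)$. On the convex hull of the remainder $P_0(p/p^*)\le1$. For $P\in B_n$,
$$P_0(p^*/p)\le1+K(P)+2P_0\psi(\ell_P)\le1+C\varepsilon_n^2.$$
Theorem 2.1 with $u_j=e^{-2t/n}$ therefore gives
$$\mathrm E\,\Pi(\mathscr P_\varepsilon|X^{(n)})\le e^{2t+Ln\varepsilon_n^2}\big(e^{-cnr/2}+e^{-\delta nr/C_0}\big)+4e^{-t+Cn\varepsilon_n^2}.$$
Take $t$ to be a small multiple of $nr$, and then take $C_1$ large. The right side is then exponentially small in $nr$. Summing over the shells $2^{k/2}\varepsilon$, $k\ge0$, proves (a). □

**8. Technical lemmas.** The function $\psi$ satisfies $t^2\le2\psi(t)$, $t^4\le24\psi(t)$ and $e^t-1-t\le2\psi(t)$. For $0\le s\le1$ it satisfies $\psi(st)\le s^2\psi(t)$. The function $\psi(\log x)=(x+1/x)/2-1$ is convex in $x$. We also use
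$$\min(x,1)\ge\lambda x-\lambda^2x^2,\qquad x\ge0,\ 0<\lambda\le1.\tag{8.1}$$

LEMMA 8.1. *Let the model be uniformly integrable. For $P_1,P_2\in\mathscr P$ write $\Delta=\ell_{P_1}-\ell_{P_2}$ and $D=\|\Delta\|^2+K(P_1)+K(P_2)$.*

(a) *For large $T$, $P_0\psi(\Delta)\le C_T\|\Delta\|^2+2\omega(T)D$. In particular $P_0\psi(\Delta)\le CD$.*

(b) *The norms $\|\ell_P\|$, and hence $K$ and $\sigma$, are bounded on $\mathscr P$.*

(c) *Let $0<r\le\sup K$, and let $K(P_1)$, $K(P_2)$ and $|x|$ be at most $2r$. Then $D$ and $P_0\psi(\Delta+x)$ are at most $C(\sigma^2(P_1,P_2)+r)$.*

(d) *If $P\in\mathscr P$ and $P_0(p/p^*)^\alpha\le1$ for some $\alpha\in(0,1]$, then $\|\ell_P\|^2\le CK(P)/\alpha$.*

PROOF. For (a), split at $|\Delta|=\log T$ and apply (2.2) to both orderings of the pair.

Taking $P_2=P^*$ in (a) gives
$$\|\ell_P\|^4\le P_0\ell_P^4\le C\big(\|\ell_P\|^2+K(P)\big).\tag{8.2}$$
Since $K(P)\le\|\ell_P\|$, (b) follows.

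For (c), note that $\|\Delta\|^2\le\sigma^2(P_1,P_2)+4r^2$ and that $r$ is bounded. Then use (a) and the inequality $\psi(t+x)\le C(\psi(t)+x^2)$, valid for bounded $x$.

Under the hypothesis of (d),
$$\alpha K(P)\ge P_0\big(e^{\alpha\ell_P}-1-\alpha\ell_P\big)\ge e^{-1}\alpha^2P_0\min(\ell_P^2,1).$$
Now apply (8.1) with a small $\lambda$, and (8.2). □

LEMMA 8.2. *If $P_0Y\le-ar$ and $P_0\psi(Y)\le br$, where $0<a\le b$ and $r>0$, then $P_0e^{\alpha Y}\le\exp(-a^2r/(8b))$ for $\alpha=a/(4b)$.*

PROOF. Integrate the inequality $e^{\alpha Y}\le1+\alpha Y+2\alpha^2\psi(Y)$. □
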